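# A short proof that the $C^1$-generic diffeomorphism has trivial centralizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Crovisier and Wilkinson proved that a $C^1$-generic diffeomorphism of a closed connected manifold commutes only with its own powers. We give a short proof of this theorem and of its bi-Lipschitz version. The only perturbation is a small dilation at finitely many points. The only result quoted from dynamics is the classical fact that a generic diffeomorphism has periodic points, all of them hyperbolic.

## 1. Introduction

Let $M$ be a compact connected smooth manifold without boundary, of dimension $d\ge 1$. Let $\mathrm{Diff}^1(M)$ be its group of $C^1$ diffeomorphisms, with the $C^1$ topology. We write composition as a product.

**Theorem** (Bonatti–Crovisier–Wilkinson). *There is a residual set $\mathcal R\subset \mathrm{Diff}^1(M)$ such that for every $f\in\mathcal R$:*

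1. *every $g\in \mathrm{Diff}^1(M)$ with $fg=gf$ equals $f^j$ for some $j\in\mathbb Z$;*
2. *if $d\geq 2$, the same holds for every bi-Lipschitz homeomorphism $g$ with $fg=gf$.*

### Previous results

Smale asked whether a generic $C^r$ diffeomorphism has trivial centralizer [Sm2]. Kopell [Ko] had proved this on the circle for $r\ge2$, and Togawa [To] for Axiom A diffeomorphisms when $r=1$. The $C^1$ conservative case is in [BCW3]. The theorem above was announced in [BCW1] and proved in [BCW2]. One cannot replace "residual" by "open and dense" [BCVW].

To my knowledge, the sixty-page paper [BCW2] contains the only previous proof; see [Cr] for an exposition. It rests on three substantial results:

- the genericity of an *unbounded distortion* property on the wandering set and on stable manifolds;
- the density of a *large derivative* property, obtained while preserving unbounded distortion, by an infinite sequence of perturbations supported in topological towers;
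- a description of the interior of the nonwandering set, which comes from the connecting lemma for pseudo-orbits [BC].

These give a dense set of diffeomorphisms with trivial centralizer. A semicontinuity argument then passes from dense to residual.

### What is new

The proof below uses none of these three results, and it does not distinguish wandering from nonwandering points. They are replaced by Lemma 3 and Proposition 4, which are the new part of this paper.

The idea is as follows. By Baire's theorem, a symmetry of a generic $f$ persists under all $C^1$-small perturbations, with a fixed bi-Lipschitz constant $K$. Multiply the derivative of $f$ by a number $\lambda>1$ along an orbit segment of length $n$, where $\lambda^n>K^4$. Then shrink the support of this perturbation *while keeping $\lambda$ fixed*. The perturbed maps converge to $f$ uniformly, though not in $C^1$. Uniform convergence is enough for their symmetries to accumulate on a symmetry of $f$, and comparing derivatives shows that this limit cannot move the segment off itself. Since $n$ does not depend on the segment, we get a bound on exponents that is uniform over $M$.

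The other ingredients are known. The use of compact sets of bi-Lipschitz maps, the Jacobian analogue of Lemma 1, and the arguments in Lemma 5 come from [BCW1, BCW2], whose authors credit Navas for drawing their attention to the Lipschitz centralizer. Lemma 2 is a simple form of Franks' lemma [Fr]. Perturbations of this kind are used on stable manifolds in [BCW3], following [To]. All these lemmas are proved below.

We quote one classical result, which [BCW2] also uses.

**Fact.** *There is a residual set $\mathcal G\subset\mathrm{Diff}^1(M)$ such that each $f\in\mathcal G$ has at least one periodic point, and all its periodic points are hyperbolic.*

Hyperbolicity is part of the Kupka–Smale theorem [Sm1]. Existence follows from Pugh's general density theorem [Pu]: generically, the periodic points are dense in the nonwandering set, which is nonempty. The Fact is not used until Section 4.

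## 2. Preliminaries

Embed $M$ in some $\mathbb R^N$. Give it the induced Riemannian metric, with Riemannian distance $\rho$. For $K\ge1$, let $L_K$ be the set of homeomorphisms $g$ of $M$ such that $g$ and $g^{-1}$ are $K$-Lipschitz. With the uniform distance, $L_K$ is a compact metric space, by the Arzelà–Ascoli theorem. Every $C^1$ diffeomorphism lies in some $L_K$.

For a compact set $B\subset L_K$, put
$$F(B)=\{f\in\mathrm{Diff}^1(M): f \text{ commutes with some } g\in B\}.$$
The relation $fg=gf$ passes to uniform limits in $f$ and $g$. Since $B$ is compact, $F(B)$ is therefore closed.

**Lemma 1.** *If $g\in L_K$ commutes with $h\in \mathrm{Diff}^1(M)$, then for all $x\in M$ and $n\ge 1$,*
$$\|Dh^n(x)\|\le K^2\|Dh^n(gx)\|\qquad\text{and}\qquad \|Dh^n(gx)\|\le K^2\|Dh^n(x)\|.$$

*Proof.* Since $h^n=g^{-1}h^ng$, for $y\neq x$ we have
$$\frac{\rho(h^nx,h^ny)}{\rho(x,y)}\le K^2\,\frac{\rho(h^ngx,h^ngy)}{\rho(gx,gy)}.$$
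Taking the upper limit as $y\to x$ gives the first inequality. The second is the first, applied to $g^{-1}$ at the point $gx$. ∎

Define the *size* of $\varphi\in\mathrm{Diff}^1(M)$ to be
$$\max\big\{|\varphi(x)-x|+|D\varphi(x)v-v| \;:\; x\in M,\ v\in T_xM,\ |v|=1\big\},$$
computed in $\mathbb R^N$. The sets $\{f\varphi:\operatorname{size}(\varphi)<\delta\}$, for $\delta>0$, form a neighborhood base at $f$. The size of a product of diffeomorphisms with pairwise disjoint supports is the largest of their sizes.

**Lemma 2.** *For every $\delta>0$ there is $\lambda>1$ with the following property. For every finite set $S\subset M$ and every open set $U\supset S$, there is $\varphi\in \mathrm{Diff}^1(M)$ such that*
$$\operatorname{supp}\varphi\subset U,\qquad \operatorname{size}(\varphi)<\delta,\qquad \varphi(p)=p\ \text{ and }\ D\varphi(p)=\lambda\,\mathrm{Id}\ \text{ for all }p\in S.\tag{1}$$

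*Proof.* Fix a smooth map $X:\mathbb R^d\to\mathbb R^d$, supported in the unit ball, with $X(z)=z$ near $0$. Let $C=\max\|DX\|$. Choose $t>0$ with $Ct<\min(1,\delta)$, and put $\lambda=1+t$. For $r>0$, the map
$$\theta_r(z)=z+t\,r\,X(z/r)$$
satisfies $\|D\theta_r-\mathrm{Id}\|\le Ct<1$, so it is a diffeomorphism of $\mathbb R^d$. It is supported in the ball of radius $r$, and $\theta_r(z)=\lambda z$ near $0$.

For $p\in S$, take a local parametrization $\psi$ of $M$ with $\psi(0)=p$ and $D\psi(0)$ isometric. For small $r$, extend $\psi\theta_r\psi^{-1}$ by the identity to a diffeomorphism of $M$. On the ball of radius $r$ we have $\psi=p+o(1)$ and $D\psi=D\psi(0)+o(1)$ as $r\to0$. Hence this diffeomorphism has size at most $Ct+o(1)$.

For small $r$, these diffeomorphisms, one for each $p\in S$, have size less than $\delta$ and pairwise disjoint supports in $U$. Let $\varphi$ be their product. ∎

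Once $\delta$ and $\lambda$ are fixed, we write $\Phi(S,U)$ for the nonempty set of all $\varphi$ satisfying (1).

## 3. Persistent symmetries

**Lemma 3.** *Let $\delta,\lambda$ be as in Lemma 2, let $B\subset L_K$ be compact, and let $n$ be an integer with $\lambda^n>K^4$. Let $h\in \mathrm{Diff}^1(M)$, let $S=\{x,hx,\dots,h^{n-1}x\}$ for some $x\in M$, and let $U\supset S$ be open. Suppose that*
$$h\varphi\in F(B)\quad\text{for every }\varphi\in\Phi(S,U).$$
*Then $h$ commutes with some $g\in B$ such that $g(S)\cap S\ne\emptyset$.*

*Proof.* Choose $\varphi_k\in\Phi(S,U)$ supported in the $1/k$-neighborhood of $S$. Since $\varphi_k$ is $(1+\delta)$-Lipschitz and fixes $S$ pointwise, it moves points by at most $(2+\delta)/k$. So $h_k:=h\varphi_k$ converges uniformly to $h$.

By hypothesis, $h_k$ commutes with some $g_k\in B$. After passing to a subsequence, $g_k$ converges uniformly to some $g\in B$, and $g$ commutes with $h$.

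Suppose that $g(S)=\{gx,h(gx),\dots,h^{n-1}(gx)\}$ is disjoint from $S$. Then $gx$ has a compact neighborhood $V$ such that $V,h(V),\dots,h^{n-1}(V)$ all miss $S$. For large $k$ these sets also miss the support of $\varphi_k$, so $h_k^n=h^n$ on $V$. As $g_kx\to gx$, it follows that
$$\|Dh_k^n(g_kx)\|\longrightarrow\|Dh^n(gx)\|.\tag{2}$$

On the other hand, (1) and the chain rule give $Dh_k^n(x)=\lambda^nDh^n(x)$. Lemma 1 for the pair $h_k,g_k$ therefore gives
$$\lambda^n\|Dh^n(x)\|\le K^2\|Dh_k^n(g_kx)\|.$$
Let $k\to\infty$, use (2), and apply Lemma 1 to the pair $h,g$:
$$\lambda^n\|Dh^n(x)\|\le K^2\|Dh^n(gx)\|\le K^4\|Dh^n(x)\|.$$
This contradicts $\lambda^n>K^4$. ∎

Call a homeomorphism $g$ a *piecewise power* of $f$ if there is $n\geq 1$ such that
$$g(x)\in\{f^j(x):|j|<n\}\quad\text{for every }x\in M.\tag{3}$$

**Proposition 4.** *Let $B\subset L_K$ be compact. If $f$ lies in the interior of $F(B)$, then $B$ contains a piecewise power of $f$.*

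*Proof.* Choose $\delta>0$ such that $f\varphi\in F(B)$ whenever $\operatorname{size}(\varphi)<\delta$. Take $\lambda$ from Lemma 2, and fix $n$ with $\lambda^n>K^4$.

Orbits are countable and nonempty open sets are uncountable. So we can choose a dense sequence $x_1,x_2,\dots$ in $M$ whose terms lie on pairwise distinct $f$-orbits. The finite sets
$$S_i=\{x_i,fx_i,\dots,f^{n-1}x_i\}$$
are then pairwise disjoint. Define a decreasing sequence of compact sets by
$$B_0=B,\qquad B_k=\{g\in B_{k-1}: g(S_k)\cap S_k\neq\emptyset\}.$$

We claim that $f\in F(B_m)$ for every $m$. Fix $m$, and choose pairwise disjoint open sets $U_i\supset S_i$ for $1\le i\le m$. We prove the following by induction on $k=0,\dots,m$:
$$f\varphi_m\cdots\varphi_{k+1}\in F(B_k)\quad\text{for all choices of }\varphi_i\in\Phi(S_i,U_i),\ k<i\le m.\tag{4}$$
For $k=m$ the product of the $\varphi_i$ is empty, so (4) is the claim.

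For $k=0$, the supports are disjoint, so $\varphi_m\cdots\varphi_1$ has size less than $\delta$, and (4) holds.

Suppose that (4) holds for $k-1$. Fix $\varphi_{k+1},\dots,\varphi_m$ and put $h=f\varphi_m\cdots\varphi_{k+1}$. Since $h=f$ on $U_k$, we have $S_k=\{x_k,hx_k,\dots,h^{n-1}x_k\}$. By the induction hypothesis, $h\varphi\in F(B_{k-1})$ for every $\varphi\in\Phi(S_k,U_k)$. Lemma 3, applied to $B_{k-1}$, gives $h\in F(B_k)$. This proves (4), and hence the claim.

The sets $\{g\in B_m:fg=gf\}$ are thus nonempty, compact and nested. Let $g$ belong to all of them. For each $i$ there are $a,b\in\{0,\dots,n-1\}$ with $g(f^ax_i)=f^bx_i$. Since $g$ commutes with $f$, we get $g(x_i)=f^{b-a}(x_i)$. So the closed set
$$\bigcup_{|j|<n}\{x\in M: g(x)=f^j(x)\}$$
contains the dense sequence $(x_i)$, and therefore equals $M$. ∎

## 4. Proof of the theorem

**Lemma 5.** *Let $f\in\mathcal G$.*

*(a) Each $L_K$ contains only finitely many piecewise powers of $f$.*

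*(b) A piecewise power $g$ of $f$ is a power of $f$ if $d\ge2$, or if $g$ is $C^1$.*

*Proof.* We begin with two observations.

First, let $g$ satisfy (3), and let $Q$ be the set of periodic points of period less than $2n$. By hyperbolicity and compactness, $Q$ is finite. The sets $\{x\in M\setminus Q:g(x)=f^j(x)\}$, for $|j|<n$, are closed in $M\setminus Q$ and cover it. They are pairwise disjoint by the definition of $Q$. Hence $g$ agrees with a single power of $f$ on each connected subset of $M\setminus Q$.

Second, for every periodic point $p$, the set
$$J(p,K)=\{j\in\mathbb Z:\ \|Df^j(p)\|\le K\ \text{ and }\ \|Df^j(p)^{-1}\|\le K\}$$
is finite. Indeed, let $q$ be the period of $p$ and let $A=Df^q(p)$. Then $Df^{aq+b}(p)=Df^b(p)A^a$ for $a\in\mathbb Z$ and $0\le b<q$. Since $A$ has an eigenvalue of modulus different from $1$, we have $\max(\|A^a\|,\|A^{-a}\|)\to\infty$ as $|a|\to\infty$.

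*Case $d\ge2$.* The set $M\setminus Q$ is connected and dense, so $g=f^j$ for some $j$. This proves (b). Fix a periodic point $p$. If $f^j\in L_K$, then $j\in J(p,K)$, which proves (a).

*Case $d=1$.* Here $M$ is a circle. Since $f^2$ preserves orientation, all its periodic points have the same period. So the set $P$ of periodic points of $f$ is finite and nonempty. On the closure of each of the finitely many arcs $I$ of $M\setminus P$, we have $g=f^{j(I)}$ for some integer $j(I)$. If $g\in L_K$, taking the one-sided derivative at an endpoint $p$ of $I$ gives $j(I)\in J(p,K)$. This proves (a).

Now suppose that $g$ is $C^1$, and let $i,j$ be the exponents on the two sides of a point $p\in P$. Then $f^i$ and $f^j$ have the same value and the same derivative at $p$. So $f^{i-j}$ fixes $p$ with derivative $1$, and hyperbolicity forces $i=j$. All the exponents therefore agree, which proves (b). ∎

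**Proof of the Theorem.** For each pair of positive integers $K,\ell$, cover $L_K$ by finitely many compact subsets of diameter less than $1/\ell$. Let $\mathcal B$ be the countable family of all these subsets. Each $F(B)$ is closed, so its boundary $\partial F(B)$ is closed and nowhere dense. Hence
$$\mathcal R=\mathcal G\setminus\bigcup_{B\in\mathcal B}\partial F(B)$$
is residual in $\mathrm{Diff}^1(M)$.

Let $f\in\mathcal R$, and let $g$ be a bi-Lipschitz homeomorphism commuting with $f$. Choose an integer $K$ with $g\in L_K$. For each $\ell$ there is $B\in\mathcal B$ of diameter less than $1/\ell$ with $g\in B\subset L_K$. Then $f\in F(B)$ and $f\notin\partial F(B)$, so $f$ lies in the interior of $F(B)$. By Proposition 4, $B$ contains a piecewise power of $f$.

Thus $g$ is a uniform limit of piecewise powers of $f$ that belong to $L_K$. By Lemma 5(a) there are only finitely many of these, so $g$ is one of them. By Lemma 5(b), $g$ is a power of $f$ if $g$ is $C^1$ or if $d\ge2$. ∎

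## 5. Remarks

1. The restriction $d\ge2$ in part 2 of the Theorem, also present in [BCW2], is necessary. Let $f$ be an orientation-preserving circle diffeomorphism with exactly two fixed points, both hyperbolic. This is an open condition. The map equal to $f$ on one complementary arc and to the identity on the other is bi-Lipschitz, commutes with $f$, and is not a power of $f$.

2. The proof bypasses the unbounded distortion and large derivative theorems of [BCW2]; it does not reprove them. It also does not address Smale's question for $r\ge2$, since the second derivatives of the perturbations in Lemma 2 blow up as their supports shrink.
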